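# FEIGIN'S CONJECTURE FOR ARBITRARY DIAGONAL BRAIDINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ${\bf q}=(q_{ij})$ be any square matrix with nonzero entries in any field. For a word ${\bf i}=(i_1,\ldots,i_m)$, let $P_{\bf i}$ be the skew polynomial algebra with relations $t_lt_k=q_{i_k,i_l}t_kt_l$ ($k<l$), and let $\psi_{\bf i}$ be Feigin's homomorphism $x_i\mapsto\sum_{i_k=i}t_k$. We attach to ${\bf q}$ an explicit Coxeter group $W$ and prove that the image of $\psi_{\bf i}$ generates the skew field of fractions of $P_{\bf i}$ if and only if ${\bf i}$ is reduced in $W$. The kernels of the maps $\psi_{\bf i}$ are in bijection with the elements of $W$. Berenstein proved the first statement for symmetrizable Kac–Moody algebras, a transcendental parameter and characteristic zero. We remove all three hypotheses. We also obtain a criterion of the same kind for the dual of an arbitrary ${\bf q}$-braided bialgebra when no $q_{ii}$ is a root of unity, and show that this condition cannot be omitted there.

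## 0. Introduction and main results

Feigin's homomorphism can be written down without mentioning a Lie algebra. All it requires is a matrix of commutation constants. In this paper we decide, for every such matrix and every word, whether it induces an isomorphism of skew fields.

Let ${\bf k}$ be a field and ${\bf q}=(q_{ij})$ an $r\times r$ matrix with entries in ${\bf k}^\times$. For a word ${\bf i}=(i_1,\ldots,i_m)$ in the letters $1,\ldots,r$, let $P_{\bf i}$ be the ${\bf k}$-algebra with generators $t_1,\ldots,t_m$ and relations
$$t_lt_k=q_{i_k,i_l}\,t_kt_l\qquad(k<l).\tag{0.1}$$
We call $t_k$ an *$i$-variable* if $i_k=i$. Each subalgebra $B\subset P_{\bf i}$ has a skew field of fractions ${\cal F}(B)$ (see the Appendix). A homomorphism to $P_{\bf i}$ is *birational* if its image $B$ satisfies ${\cal F}(B)={\cal F}(P_{\bf i})$.

Let ${\cal T}$ be the free algebra on $x_1,\ldots,x_r$. *Feigin's homomorphism* $\psi_{\bf i}:{\cal T}\to P_{\bf i}$ is given by
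$$\psi_{\bf i}(x_i)=\sum_{k:\,i_k=i}t_k.\tag{0.2}$$
We also regard $\psi_{\bf i}$ as a map on ${\cal A}={\cal T}/\bigcap_{\bf j}{\rm Ker}\,\psi_{\bf j}$.

Suppose that ${\bf k}={\bf C}(q)$ and $q_{ij}=q^{C_{ij}}$, where $C$ is a symmetrized Cartan matrix. Then ${\cal A}={\bf C}_q[N]\cong U_q({\bf n})$. In finite type, Feigin conjectured that $\psi_{\bf i}$ is a birational embedding whenever ${\bf i}$ is a reduced expression of the longest element of the Weyl group. Iohara and Malikov [7] treated type $A$, and Joseph [8] treated all finite types. Berenstein [2, Theorem 0.5 and Corollary 0.7] proved, for all symmetrizable Kac–Moody algebras, that $\psi_{\bf i}$ is birational exactly for reduced words.

Later work extended the maps $\psi_{\bf i}$ to Hall algebras [3] and shuffle algebras [14], and Oya [12] inverted them explicitly. The closely related quantum Schubert cells have been studied after cocycle twists [15], over the integers [6], and at roots of unity [11]. All these works start from a symmetrizable Cartan matrix. A general ${\bf q}$ has no Cartan matrix, and the integrable modules used in [2] are not available for it.

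To state our answer, put $a_{ii}=2$ and
$$a_{ij}=-\min\{n\ge0:\ q_{ii}^{\,n}q_{ij}q_{ji}=1\}\qquad(i\ne j),\tag{0.3}$$
with $a_{ij}=-\infty$ if there is no such $n$. Note that $a_{ij}=0$ if and only if $a_{ji}=0$. Unlike the Cartan integers of Nichols algebra theory [1], these numbers may be infinite even when $q_{ii}\neq1$ is a root of unity. Set
$$m_{ij}=2,\,3,\,4,\,6\ \text{ if }\ a_{ij}a_{ji}=0,\,1,\,2,\,3\ \text{ respectively},\qquad m_{ij}=\infty\ \text{ otherwise}.\tag{0.4}$$
Let $W$ be the Coxeter group with generators $s_1,\ldots,s_r$ and Coxeter matrix $(m_{ij})$. Write $l(w)$ for the length of $w$ and $R(w)$ for the set of its reduced expressions.

The *Demazure product* $w({\bf i})\in W$ is obtained by multiplying the $s_{i_k}$ from left to right and skipping every factor that would decrease the length. Two words have the same Demazure product exactly when they are connected by braid moves and the moves $(i,i)\leftrightarrow(i)$.

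Our main result is the following.

**Theorem 0.1.** *Let ${\bf k}$ and ${\bf q}$ be arbitrary.*

*(a) The map $\psi_{\bf i}$ is birational if and only if ${\bf i}$ is a reduced expression in $W$.*

*(b) ${\rm Ker}\,\psi_{\bf i}={\rm Ker}\,\psi_{\bf j}$ if and only if $w({\bf i})=w({\bf j})$.*

*(c) Let $I_w\subset{\cal A}$ be the kernel corresponding to $w\in W$. Then ${\cal A}/I_w$ has Gelfand–Kirillov dimension $l(w)$, and for each ${\bf i}\in R(w)$ the map $\psi_{\bf i}$ induces an isomorphism*
$${\cal F}({\cal A}/I_w)\cong{\cal F}(P_{\bf i}).$$

**Corollary 0.2** (Feigin's conjecture for arbitrary ${\bf q}$). *If $W$ is finite, with longest element $w_0$, then $\psi_{\bf i}:{\cal A}\to P_{\bf i}$ is a birational embedding for each ${\bf i}\in R(w_0)$. If $W$ is infinite, then ${\rm GKdim}\,{\cal A}=\infty$ and no $\psi_{\bf i}$ is injective.*

*Proof.* For ${\bf i}\in R(w_0)$ and any ${\bf j}$, the concatenation ${\bf ij}$ has Demazure product $w_0$. Hence ${\rm Ker}\,\psi_{\bf i}={\rm Ker}\,\psi_{\bf ij}\subset{\rm Ker}\,\psi_{\bf j}$, so $I_{w_0}=0$. The rest follows from Theorem 0.1(c). ◁

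For generic braidings in characteristic zero, the resulting criterion for finite Gelfand–Kirillov dimension is known (see [13] and the discussion in [1, Section 3]).

**Example 1.** (i) Take $q_{11}=q$, $q_{12}q_{21}=q^{-1}$ and $q_{22}=-1$, where $q\ne\pm1$. This is the braiding of quantum $sl(2|1)$, whose root system is finite. Nevertheless $a_{21}=-\infty$, so $\psi_{\bf i}$ is birational for alternating words of every length.

(ii) Let $q$ have order $7$. Take $(q_{11},q_{22},q_{33})=(q,q^2,q^4)$ and $q_{12}q_{21}=q^{-2}$, $q_{23}q_{32}=q^{-4}$, $q_{31}q_{13}=q^{-1}$. Then $a_{12}=a_{23}=a_{31}=-2$ and $a_{21}=a_{32}=a_{13}=-1$. This Cartan matrix is not symmetrizable, and $W$ is the $(4,4,4)$ triangle group.

We say that ${\bf q}$ is of *Cartan type* if all $a_{ij}$ are finite. The proof of Theorem 0.1 rests on two propositions.

**Proposition 0.3.** *If $r=2$ and $a_{12}=-\infty$, then $\psi_{\bf i}$ is birational for every alternating word ${\bf i}$.*

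**Proposition 0.4.** *If ${\bf q}$ is of Cartan type and ${\bf i}$ is a nonempty reduced word, then ${\rm Im}\,\psi_{\bf i}$ contains a monomial of the form $t_1t_2^{n_2}\cdots t_m^{n_m}$.*

Proposition 0.4 extends [2, Proposition 0.6] to roots of unity and to nonsymmetrizable matrices. The idea of producing such a monomial from an extremal vector, and then using it to isolate $t_1$, is Berenstein's. Proposition 0.3 allows us to split letters into several new letters without changing the skew field generated by the image. After this splitting, every ${\bf q}$ can be replaced by a matrix of Cartan type.

Our second theorem concerns algebras that need not be generated by the $x_i$. Let $\alpha_1,\ldots,\alpha_r$ be the standard basis of ${\bf Z}^r$, and let $Q$ be the bicharacter with $Q(\alpha_i,\alpha_j)=q_{ij}$. As in [2, Section 1], a *${\bf q}$-braided bialgebra* is a ${\bf Z}_+^r$-graded algebra and coalgebra ${\cal U}$, with finite-dimensional components and ${\cal U}(0)={\bf k}$, whose coproduct is multiplicative for the rule
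$$(a\otimes b)(c\otimes d)=Q(\deg b,\deg c)\,ac\otimes bd.$$
Let ${\cal U}^0$ be its graded dual algebra. Fix nonzero elements $E_i\in{\cal U}(\alpha_i)$, and assume that no $q_{ii}$ is a root of unity. Put $[n]_q=(1-q^n)/(1-q)$ and $\exp_q(u)=\sum u^n/[n]_q!$. By [2, Corollary 1.3], the formula
$$\Psi_{\bf i}(f)=f\big(\exp_{q_{i_1i_1}}(t_1E_{i_1})\cdots\exp_{q_{i_mi_m}}(t_mE_{i_m})\big),\tag{0.5}$$
in which the $t_k$ commute with ${\cal U}$, defines a homomorphism of graded algebras $\Psi_{\bf i}:{\cal U}^0\to P_{\bf i}$.

If the $E_i$ generate ${\cal U}$, the forms $x_i$ dual to them generate a copy of ${\cal A}$ in ${\cal U}^0$, on which $\Psi_{\bf i}=\psi_{\bf i}$. Taking ${\cal U}$ free shows that ${\cal A}$ is the Nichols algebra when no $q_{ii}$ is a root of unity.

**Theorem 0.5.** *In this setting, let $d_{ij}$ be the Gelfand–Kirillov dimension of the subalgebra ${\cal U}_{ij}$ generated by $E_i$ and $E_j$, for $i\ne j$. Then $d_{ij}\in\{m_{ij},\infty\}$. The map $\Psi_{\bf i}$ is birational if and only if ${\bf i}$ is reduced in the Coxeter group with matrix $(d_{ij})$.*

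**Example 2.** The assumption on the $q_{ii}$ cannot be omitted from Theorem 0.5, although (0.5) makes sense when all $q_{ij}=1$ and ${\rm char}\,{\bf k}=0$. Let ${\cal U}$ be the enveloping algebra of the Lie algebra whose basis consists of $E_1$ and the pairwise commuting elements $({\rm ad}\,E_1)^nE_2$, $n\ge0$. Then $d_{12}=\infty$. For ${\bf i}=(1,2,1,2,1)$, the product in (0.5) equals
$$\exp\big((t_1+t_3+t_5)E_1\big)\,\exp\big(t_2e^{-(t_3+t_5)\,{\rm ad}E_1}E_2+t_4e^{-t_5\,{\rm ad}E_1}E_2\big).$$
It is invariant under the involution that fixes $t_1+t_3+t_5$ and exchanges $(t_2,t_3+t_5)$ with $(t_4,t_5)$. So $\Psi_{\bf i}$ is not birational.

Section 1 contains general facts about the maps $\psi_{\bf i}$ and the proof of Proposition 0.3. In Section 2 we prove Theorems 0.1 and 0.5, assuming Proposition 0.4, which is established in Section 3. The Appendix contains two lemmas on skew fields.

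## 1. Results on Feigin's homomorphisms and proof of Proposition 0.3

Grade ${\cal T}$, ${\cal A}$ and $P_{\bf i}$ by $\deg x_i=\alpha_i$ and $\deg t_k=\alpha_{i_k}$. On tensor products of these algebras we use the rule $(a\otimes b)(c\otimes d)=Q(\deg c,\deg b)\,ac\otimes bd$, so that $P_{\bf ij}=P_{\bf i}\otimes P_{\bf j}$. Let $\Delta:{\cal T}\to{\cal T}\otimes{\cal T}$ be the homomorphism with $\Delta(x_i)=x_i\otimes1+1\otimes x_i$. Checking on generators gives
$$\psi_{\bf ij}=(\psi_{\bf i}\otimes\psi_{\bf j})\circ\Delta.\tag{1.1}$$

**Lemma 1.1.** *(a) ${\rm Ker}\,\psi_{\bf ij}\subset{\rm Ker}\,\psi_{\bf i}\cap{\rm Ker}\,\psi_{\bf j}$, and ${\cal A}$ is a domain.*

*(b) ${\rm Ker}\,\psi_{\bf ij}$ depends only on ${\rm Ker}\,\psi_{\bf i}$ and ${\rm Ker}\,\psi_{\bf j}$. Moreover, ${\rm Ker}\,\psi_{(i,i)}={\rm Ker}\,\psi_{(i)}$.*

*Proof.* The inclusion in (a) follows by setting variables equal to zero. Thus any two nonzero elements of ${\cal A}$ have nonzero images in one and the same domain $P_{\bf ij}$. The first statement of (b) follows from (1.1). The second holds because $t_1+t_2$ generates a polynomial ring. ◁

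Write $K_{\bf i}={\cal F}({\rm Im}\,\psi_{\bf i})$. We often denote $\psi_{\bf i}(x_i)$ simply by $x_i$. The next observation is immediate from (0.2).

**Lemma 1.2.** *If $t_1\in K_{\bf i}$ and $\psi_{(i_2,\ldots,i_m)}$ is birational, then so is $\psi_{\bf i}$. The same holds with $t_m$ and $(i_1,\ldots,i_{m-1})$.* ◁

Given $i\ne j$, erase all other letters from ${\bf i}$ and cut what remains into maximal runs of equal letters. The sum of the variables in one run is called an *$(i,j)$-run sum*. The runs form an alternating word ${\bf j}$. Their sums satisfy the relations of $P_{\bf j}$ and involve disjoint sets of variables. They therefore define an embedding
$$P_{\bf j}\hookrightarrow P_{\bf i},\qquad x_i\mapsto x_i,\quad x_j\mapsto x_j.\tag{1.2}$$

Let $\sigma_i$ be the automorphism that multiplies a homogeneous element $f$ by $Q(\alpha_i,\deg f)$. It extends to skew fields of fractions. Put
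$$\delta_i(f)=fx_i-x_i\sigma_i(f),\qquad\text{so that}\qquad\delta_i(fg)=f\delta_i(g)+\delta_i(f)\sigma_i(g).$$
An $i$-variable $t$ that precedes all variables of $f$ satisfies $ft=t\sigma_i(f)$, so it does not contribute to $\delta_i(f)$. Consequently, if $i_k=j\ne i$ and $T$ is the sum of the $i$-variables after $t_k$, then
$$\delta_i(t_kT^s)=(1-q_{ii}^sq_{ij}q_{ji})\,t_kT^{s+1}\qquad(s\ge0).\tag{1.3}$$
This is a form of Rosso's computation of iterated braided commutators [13].

**Proof of Proposition 0.3.** Put $q=q_{11}$ and $\zeta=q_{12}q_{21}$. The hypothesis says that $q^s\zeta\ne1$ for all $s\ge0$. We use induction on the length of ${\bf i}$, for all such matrices at once. Words of length at most $1$ are trivial. By Lemma 1.2, it suffices to show that $K=K_{\bf i}$ contains the first or the last variable.

Name the variables, in order,
$$u_0,\ v_1,\ u_1,\ \ldots,\ v_n,\ u_n\qquad(n\ge1),$$
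where the $u_a$ are the $1$-variables and the $v_b$ are the $2$-variables. We put $u_0=0$ if ${\bf i}$ begins with $2$, and $u_n=0$ if it ends with $2$. Set
$$T_b=u_b+\cdots+u_n,\qquad p_k=\sum_{b=1}^nv_bT_b^k.$$
Then $p_0=x_2$, and (1.3) gives
$$\delta_1(p_k)=(1-q^k\zeta)\,p_{k+1}.\tag{1.4}$$
Hence the skew field $L$ generated over ${\bf k}$ by all the $p_k$ lies in $K$. We recover the $v_b$ and $T_b$ from the moments $p_k$ by a noncommutative version of Prony's classical method.

**Step 1.** We find $c_0,\ldots,c_n\in L$, with $c_0\ne0$, such that
$$\sum_lT_b^lc_l=0\quad\text{whenever }1\le b\le n\text{ and }T_b\ne0.\tag{1.5}$$
The $n+1$ sequences $(p_{k+l})_{k\ge1}$, $0\le l\le n$, lie in the right ${\cal F}(P_{\bf i})$-span of the $n$ sequences $(v_bT_b^k)_{k\ge1}$. So they are right linearly dependent. Their entries lie in $L$, so they are dependent over $L$. Thus there are $c_l\in L$, not all zero, with
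$$\sum_bv_bT_b^k\xi_b=0\quad(k\ge1),\qquad\text{where }\ \xi_b=\sum_lT_b^lc_l.$$
Suppose that $T_b\neq0$ and $\xi_b\ne0$ for some $b$, and take the least such $b$. The degree in $u_b$ of the $b$-th term tends to infinity with $k$, while that of the later terms stays bounded. This is impossible, so (1.5) holds. Cancelling a common power of $T_b$ on the left, we may assume that $c_0\ne0$.

**Step 2.** Suppose that ${\bf i}$ ends with $2$, so that $T_n=0$. Multiply (1.5) on the left by $v_b$ and sum over $b<n$. This gives
$$(x_2-v_n)c_0+\sum_{l\ge1}p_lc_l=0,$$
whence $v_n\in K$.

Passing to the opposite algebra reverses the word and transposes ${\bf q}$, and it leaves $q$ and $\zeta$ unchanged. So words beginning with $2$ are covered as well. From now on, ${\bf i}$ begins and ends with $1$.

**Step 3.** Suppose that $q$ is not a root of unity. Since $p_k$ does not involve $u_0$, we have $p_kT_1-T_1\sigma_1(p_k)=\delta_1(p_k)\in L$. Also $\sigma_1(T_1)=qT_1$. By (1.5) and Lemma A2, $T_1\in L$. Hence $u_0=x_1-T_1\in K$.

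**Step 4.** Suppose that $q=1$, so that $\zeta\ne1$. Then $C={\bf k}(T_1,\ldots,T_n)$ is a commutative field of rational functions, on which $S_n$ acts by permuting the $T_b$.

The Hankel matrix $H=(p_{k+l})_{0\le k,l<n}$ is the product of the matrices $(v_bT_b^k)_{k,b}$ and $(T_b^l)_{b,l}$. Since $v_bT_b^k=q_{21}^{-k}T_b^kv_b$, both factors are Vandermonde matrices up to invertible diagonal matrices. So $H$ is invertible, and its inverse has entries in $K$.

Given $\xi_1,\ldots,\xi_n\in C$, write $\xi_b=\sum_{l<n}T_b^l\eta_l$ with $\eta_l\in C$. Then $\sum_bv_bT_b^k\xi_b=\sum_lp_{k+l}\eta_l$, and therefore
$$\sum_bv_bT_b^k\xi_b\in K\ \text{ for all }k\quad\Longrightarrow\quad\eta_l\in C\cap K\ \text{ for all }l.\tag{1.6}$$
Taking $\xi_b=T_b^n$ shows that $K$ contains the elementary symmetric functions of the $T_b$. By Galois theory, $C\cap K=C^G$ for a subgroup $G\subset S_n$.

Now put $h=T_1+\cdots+T_n\in K$ and $\xi_b=v_b^{-1}hv_b$. The element $v_b^{-1}u_av_b$ equals $q_{12}^{-1}u_a$ for $a<b$, and $q_{21}u_a$ for $a\ge b$. Hence
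$$q_{12}\,\xi_b=h+(\zeta-1)\,(bT_b+T_{b+1}+\cdots+T_n).$$
Since $\sum_bv_bT_b^k\xi_b=hp_k\in K$, (1.6) gives $\pi(\xi_b)=\xi_{\pi(b)}$ for all $\pi\in G$. In other words,
$$bT_{\pi(b)}+\sum_{c>b}T_{\pi(c)}=\pi(b)\,T_{\pi(b)}+\sum_{c>\pi(b)}T_c.$$
Counting the variables other than $T_{\pi(b)}$ on each side gives $\pi(b)=b$, in any characteristic. Thus $G$ is trivial and $u_n=T_n\in K$.

**Step 5.** Suppose that $q$ has finite order $N>1$. The powers of $q$ exhaust the $N$-th roots of unity, so $\zeta^N\ne1$. By the $q$-binomial theorem, $x_1^N=\sum u_a^N$.

The elements $u_a^N$ and $v_b$ generate the algebra $P_{\bf i}$ for the matrix with rows $(1,q_{12}^N)$ and $(q_{21}^N,q_{22})$. Step 4 has proved the proposition for this matrix and this word. So every $v_b$ lies in the skew field generated by $x_1^N$ and $x_2$, and hence in $K$. Finally, $\delta_1(v_n)=(1-\zeta)v_nu_n$ gives $u_n\in K$. Proposition 0.3 is proved. ◁

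## 2. Feigin's conjecture: proofs of Theorems 0.1 and 0.5

In this section we assume Proposition 0.4.

**Lemma 2.1.** *If ${\bf q}$ is of Cartan type and ${\bf i}$ is reduced, then $\psi_{\bf i}$ is birational.*

*Proof.* Let $\psi_{\bf i}(f)=t_1g$ be the monomial of Proposition 0.4. Repeat the first letter of ${\bf i}$, and call the new first variable $t_0$. Then $\psi_{(i_1){\bf i}}(f)=(t_0+t_1)g$. By (1.1), this element lies in ${\bf k}[t_0]\otimes{\rm Im}\,\psi_{\bf i}$. So $g\in{\rm Im}\,\psi_{\bf i}$ and $t_1\in K_{\bf i}$. Now use Lemma 1.2 and induction. ◁

We call two letters *separated* in a word if all occurrences of one precede all occurrences of the other.

**Lemma 2.2.** *Let $i$ and $j$ be separated in ${\bf i}$. Whether ${\bf i}$ is reduced for a given Coxeter matrix does not depend on the entry of that matrix at $\{i,j\}$.*

*Proof.* We may choose $n$ so that $j$ does not occur among $i_1,\ldots,i_n$ and $i$ does not occur among $i_{n+1},\ldots,i_m$. A word is reduced exactly when the reflections $s_{i_1}\cdots s_{i_k}\cdots s_{i_1}$ are pairwise distinct [4, Ch. IV, §1]. After a common conjugation, these reflections become
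$$s_{i_n}\cdots s_{i_k}\cdots s_{i_n}\quad(k\le n),\qquad s_{i_{n+1}}\cdots s_{i_k}\cdots s_{i_{n+1}}\quad(k>n).$$
The first family lies in the standard parabolic subgroup omitting $s_j$, and the second in the one omitting $s_i$. These subgroups intersect in the parabolic subgroup omitting both generators. Neither these three groups nor the inclusions between them depend on the entry at $\{i,j\}$. ◁

The next statement reduces both theorems to rank two.

**Proposition 2.3.** *Let $(d_{ij})$ be a Coxeter matrix with $d_{ij}\in\{m_{ij},\infty\}$ for $i\neq j$, and let ${\bf i}$ be reduced for it. Let $K\subset{\cal F}(P_{\bf i})$ be a skew subfield containing ${\bf k}$, all the $x_i$, and all $(i,j)$-run sums for the pairs with $d_{ij}=\infty$. Then $K={\cal F}(P_{\bf i})$.*

*Proof.* Call two positions of ${\bf i}$ equivalent if they carry the same letter $i$ and no letter $j$ with $d_{ij}=\infty$ stands between them. Use the equivalence classes as a new alphabet, and let $\pi(a)$ be the old letter of a class $a$. Replacing each position by its class gives a word $\tilde{\bf i}$.

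The sum $\tilde x_a$ of the variables in a class $a$ belongs to $K$. Indeed, let $i=\pi(a)$. Then $\tilde x_a$ is a difference of two elements, each of which is $0$, or $x_i$, or the sum of all $i$-variables preceding some occurrence of a letter $j$ with $d_{ij}=\infty$. An element of the last kind is a sum of $(i,j)$-run sums.

For $a\ne b$, put $\tilde d_{ab}=d_{\pi(a)\pi(b)}$ if $\pi(a)\ne\pi(b)$, and $\tilde d_{ab}=\infty$ otherwise. The assignment $s_a\mapsto s_{\pi(a)}$ defines a homomorphism of Coxeter groups, so $\tilde{\bf i}$ is reduced for $\tilde d$. By construction, $a$ and $b$ are separated whenever $\tilde d_{ab}=\infty$. By Lemma 2.2, $\tilde{\bf i}$ remains reduced for the matrix $\tilde m$ obtained from $\tilde d$ by replacing every $\infty$ with $2$.

Define $\tilde q_{ab}=q_{\pi(a)\pi(b)}$, with one exception: if $\tilde d_{ab}=\infty$ and $b$ precedes $a$, put $\tilde q_{ab}=\tilde q_{ba}^{-1}$. The exceptional entries do not occur in (0.1). So the algebra attached to $\tilde{\bf q}$ and $\tilde{\bf i}$ is again $P_{\bf i}$, and the image of its Feigin homomorphism is generated by the $\tilde x_a$.

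The matrix $\tilde{\bf q}$ is of Cartan type, and its Coxeter matrix (0.4) is $\tilde m$. By Lemma 2.1, the $\tilde x_a$ generate ${\cal F}(P_{\bf i})$. ◁

**Corollary 2.4.** *For any ${\bf q}$ and any word ${\bf i}$ reduced in $W$, the map $\psi_{\bf i}$ is birational.*

*Proof.* Let $m_{ij}=\infty$, and consider the corresponding $2\times2$ submatrix of ${\bf q}$. Every alternating word in $i,j$ gives a birational map. This follows from Lemma 2.1 if $a_{ij}$ and $a_{ji}$ are finite, and from Proposition 0.3 otherwise. By (1.2), $K_{\bf i}$ contains all $(i,j)$-run sums. Apply Proposition 2.3 with $d_{ij}=m_{ij}$. ◁

**Lemma 2.5.** *Let $r=2$ and $m=m_{12}<\infty$. Then $\psi_{\bf i}$ is injective on ${\cal A}$ for both alternating words ${\bf i}$ of length $m$.*

*Proof.* By Corollary 2.4 and Lemma A1, ${\rm Im}\,\psi_{\bf i}$ has Gelfand–Kirillov dimension $m$. A proper quotient of a domain of finite Gelfand–Kirillov dimension has smaller dimension [10, Proposition 3.15]. So it suffices to prove that ${\rm GKdim}\,{\cal A}\le m$.

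If $m=2$, then (1.3) gives $x_2x_1=q_{12}x_1x_2$, and we are done. Otherwise we may assume that $a_{21}=-1$ and $a_{12}=-a$ with $a\in\{1,2,3\}$. Then $q_{22}=(q_{12}q_{21})^{-1}=q_{11}^a$.

The dimension of ${\cal A}(\gamma)$ is the rank of the matrix formed by the coefficients of the monomials $t_1^{b_1}t_2^{b_2}\cdots$ in the elements $\psi_{\bf j}(x_{k_1}\cdots x_{k_n})$ of degree $\gamma$, for all ${\bf j}$. Its entries are integer polynomials in the $q_{ij}$. Replacing $(q_{12},q_{21})$ by $(cq_{12},c^{-1}q_{21})$ multiplies such an entry by
$$c^{\,{\rm inv}(k_1\ldots k_n)-{\rm inv}(j_1^{b_1}j_2^{b_2}\ldots)},$$
where ${\rm inv}$ counts the pairs in which a $2$ precedes a $1$. This only rescales rows and columns.

After extending ${\bf k}$, we may therefore assume that $q_{ij}=v^{C_{ij}}$, where $v^2=q_{11}$ and $C$ is the symmetrized Cartan matrix of type $A_2$, $B_2$ or $G_2$. The rank is at most its value for an indeterminate $v$ in characteristic zero. In that case ${\cal A}$ embeds in $P_{\bf i}$ by [2, Corollary 2.4]. Hence $\dim{\cal A}(\gamma)\le\dim P_{\bf i}(\gamma)$ in all cases, which gives the required bound. ◁

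**Proof of Theorem 0.1.** By Lemmas 1.1(b) and 2.5, ${\rm Ker}\,\psi_{\bf i}$ is unchanged by braid moves and by the moves $(i,i)\leftrightarrow(i)$. So it depends only on $w({\bf i})$. Corollary 2.4 and Lemma A1 now give (c). If ${\bf i}$ is not reduced, then ${\rm GKdim}\,{\rm Im}\,\psi_{\bf i}=l(w({\bf i}))<m$, so $\psi_{\bf i}$ is not birational by Lemma A1. This proves (a).

It remains to show that reduced words ${\bf i}$ and ${\bf j}$ with the same kernel $I$ represent the same element. By (c) they have equal length, and we use induction on it. Put $i=i_1$ and $q=q_{ii}$. By Lemma 1.1(b), the word $(i){\bf j}$ also has kernel $I$, so it is not reduced. Replacing ${\bf j}$ by another reduced expression of the same element, we may assume that $j_1=i$.

Identify both ${\cal F}(P_{\bf i})$ and ${\cal F}(P_{\bf j})$ with $K={\cal F}({\cal A}/I)$. Let $t,t'\in K$ be the two first variables. It suffices to prove that $t=t'$. Indeed, the two words with their first letters removed then define the same homomorphism to $K$, and induction applies.

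*The case $q\ne1$.* We have
$$t^{-1}x_k=q_{ik}x_kt^{-1}\quad(k\ne i),\qquad t^{-1}x_i=qx_it^{-1}+1-q,\tag{2.1}$$
and likewise for $t'$. So $z=t^{-1}-t'^{-1}$ satisfies $zf=\sigma_i(f)z$ for all $f\in K$. Taking $f=z$ gives $z^2=q^{-1}z^2$, whence $z=0$.

*The case $q=1$.* We claim that $t$ is the sum of the first $n$ of the $i$-variables of ${\bf j}$, for some $n\ge1$. This is clear if $i$ occurs only once in ${\bf i}$, because then $t=x_i$.

Otherwise, since ${\bf i}$ is reduced, a letter $j$ with $q_{ij}q_{ji}\ne1$ stands between its first two letters $i$. Then $m_{ij}=\infty$, and $t$ is the first $(i,j)$-run sum of ${\bf i}$. The alternating words in $i,j$ attached to ${\bf i}$ and ${\bf j}$ both begin with $i$, and they have the same kernel by (1.2). By (c) they coincide. By (a), the two embeddings (1.2) then agree as maps to $K$. So $t$ is also the first $(i,j)$-run sum of ${\bf j}$, and the claim follows.

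If $n\ge2$, choose a letter $k$ with $q_{ik}q_{ki}\ne1$ between the first two letters $i$ of ${\bf j}$. Computed in $P_{\bf j}$, the element $x_kt-q_{ik}tx_k$ is $1-q_{ik}q_{ki}$ times a nonempty sum of distinct monomials. This contradicts (2.1), which holds for $q=1$ too. So $n=1$ and $t=t'$. Theorem 0.1 is proved. ◁

We turn to Theorem 0.5, and assume for the rest of this section that no $q_{ii}$ is a root of unity. By (0.5), ${\rm Ker}\,\Psi_{\bf i}$ is the annihilator of the subspace
$${\cal U}({\bf i})={\bf k}[E_{i_1}]\cdots{\bf k}[E_{i_m}].$$
In the next two lemmas, $r=2$ and ${\cal U}$ is generated by $E_1$ and $E_2$.

**Lemma 2.6.** *If ${\rm GKdim}\,{\cal U}<\infty$, then ${\rm GKdim}\,{\cal U}=m_{12}$, and ${\cal U}({\bf i})={\cal U}$ for both alternating words of length $m_{12}$.*

*Proof.* We have ${\cal A}\subset{\cal U}^0$, so $m_{12}<\infty$ by Corollary 0.2. In view of Lemma 2.5, it suffices to prove that ${\cal A}={\cal U}^0$.

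Suppose not, and let $\gamma=\gamma_1\alpha_1+\gamma_2\alpha_2$ be a minimal degree in which they differ. A nonzero $S\in{\cal U}(\gamma)$ annihilated by ${\cal A}$ is annihilated by all products of two forms of positive degree. Hence $S$ is primitive.

Both $\gamma_1$ and $\gamma_2$ are positive, since $\dim{\cal U}(n\alpha_i)\le1$ and $x_i^n\ne0$. As $a_{12}a_{21}<4$, one of the numbers $2\gamma_1+a_{12}\gamma_2$ and $a_{21}\gamma_1+2\gamma_2$ is positive. Say $c=2\gamma_1+a_{12}\gamma_2>0$. Then $Q(\alpha_1,\gamma)Q(\gamma,\alpha_1)=q_{11}^c$.

We now use a version of Rosso's growth argument [13]. Let $B$ be the sub-bialgebra generated by $E_1$ and $S$. Their degrees are linearly independent, so $B$ has graded algebra projections onto ${\bf k}[S]/(S^2)$ and onto the polynomial ring ${\bf k}[E_1]$. Apply these projections alternately to the factors of the iterated coproduct $B\to B^{\otimes2n}$. We obtain a homomorphism
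$$B\to P/(v_1^2,\ldots,v_n^2),\qquad E_1\mapsto\sum u_a,\quad S\mapsto\sum v_b.$$
Here $P$ is an algebra in $v_1,u_1,\ldots,v_n,u_n$ as in Section 1, with $q=q_{11}$ and $\zeta=q^c$.

By (1.4), each $p_k$ is the image of a polynomial of degree $k+1$ in $E_1$ and $S$. For $k_1>\cdots>k_n\ge0$, the product $p_{k_1}\cdots p_{k_n}$ in this quotient has lexicographically leading monomial $v_1u_1^{k_1}\cdots v_nu_n^{k_n}$. So these products are linearly independent, and ${\rm GKdim}\,B\ge n$. Since $n$ is arbitrary, this is a contradiction. ◁

**Lemma 2.7.** *If ${\rm GKdim}\,{\cal U}=\infty$, then $\Psi_{\bf i}$ is birational for every alternating word ${\bf i}$.*

*Proof.* We use induction on the length, which we may assume to be at least $2$. Write ${\bf i}=(i){\bf i}'$. If ${\cal U}({\bf i})={\cal U}({\bf i}')$, this subspace contains $1$ and is stable under left multiplication by both generators. It then equals ${\cal U}$, which is impossible because it has polynomial growth. Hence $A={\rm Im}\,\Psi_{\bf i}$ contains a nonzero element $f_0$ that vanishes at $t_1=0$.

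Put $R=A\cap P_{{\bf i}'}$ and $y=x_i-t_1$. If $\Psi_{\bf i}(f)$ has highest term $t_1^dg$ with respect to $t_1$, then $g$ is the image of the form $u\mapsto f(E_i^du)/[d]_{q_{ii}}!$. Thus $g\in R$. Induction on $d$ gives $A=\sum_sx_i^sR$. Setting $t_1=0$, we get ${\rm Im}\,\Psi_{{\bf i}'}=\sum_sy^sR$.

Expanding $f_0$ in this way shows that the powers of $y$ are right linearly dependent over $R$. For $\rho\in R$, the element $\rho y-y\sigma_i(\rho)=\delta_i(\rho)$ lies in $A\cap P_{{\bf i}'}=R$. By Lemma A2, $y\in{\cal F}(R)$. So ${\cal F}(A)$ contains both $t_1$ and ${\rm Im}\,\Psi_{{\bf i}'}$, and induction completes the proof. ◁

**Proof of Theorem 0.5.** Apply Lemma 2.6 to the sub-bialgebras ${\cal U}_{ij}$. It gives $d_{ij}\in\{m_{ij},\infty\}$, and shows that ${\cal U}({\bf i})$ is unchanged by the braid moves of $(d_{ij})$. This subspace is also unchanged by the moves $(i,i)\leftrightarrow(i)$. So if ${\bf i}$ is not reduced, ${\rm Im}\,\Psi_{\bf i}$ embeds in $P_{\bf j}$ for a shorter word ${\bf j}$. By Lemma A1, $\Psi_{\bf i}$ is not birational.

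Let ${\bf i}$ be reduced, and put $K={\cal F}({\rm Im}\,\Psi_{\bf i})$. Forms of degree $\alpha_i$ show that $x_i\in K$. Suppose that $d_{ij}=\infty$. Extend any $f\in{\cal U}_{ij}^0$ to an element of ${\cal U}^0$ that vanishes in all degrees outside ${\bf Z}\alpha_i+{\bf Z}\alpha_j$. We have
$$\exp_q(tE)\exp_q(t'E)=\exp_q((t+t')E)\qquad\text{when }t't=qtt'.$$
Hence $\Psi_{\bf i}(f)$ is the image of $\Psi_{\bf j}(f)$ under (1.2). By Lemma 2.7, $K$ contains all $(i,j)$-run sums, and Proposition 2.3 applies. Theorem 0.5 is proved. ◁

## 3. Extremal vectors in Cartan type and proof of Proposition 0.4

Throughout this section ${\bf q}$ is of Cartan type. Then $(a_{ij})$ is a generalized Cartan matrix, possibly nonsymmetrizable, and $W$ is its Weyl group [9, Proposition 3.13]. For $\gamma=\sum\gamma_j\alpha_j$, write $\gamma(i)=\sum_ja_{ij}\gamma_j$, so that $s_i\gamma=\gamma-\gamma(i)\alpha_i$.

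We need divided powers of the operators used in [2, Section 3]. The whole matrix ${\bf q}$ may admit no deformation to generic parameters, as in Example 1(ii). We therefore deform for one index at a time.

Fix $i$, and write $q=q_{ii}$, $x=x_i$, $\sigma=\sigma_i$, $\delta=\delta_i$ and $[n]=[n]_q$. For the moment, regard the entries of ${\bf q}$ as invertible indeterminates subject only to the relations $q_{ij}q_{ji}=q^{a_{ij}}$ for this one $i$. They generate a Laurent polynomial ring $\Lambda$ over ${\bf Z}$, in which $q$ is one of the variables. For $l\in{\bf Z}$, define operators on $P_{\bf j}$, over the fraction field of $\Lambda$, by
$$F_l(f)=\frac{x\sigma(f)-q^lfx}{1-q},\qquad F_l^{[n]}=\frac{F_l^n}{[n]!}.$$

For an ordered monomial $t^{\bf b}=t_1^{b_1}t_2^{b_2}\cdots$, the relations (0.1) give
$$F_l(t^{\bf b})=\sum_{k:\,j_k=i}q^{N_k}\Big(\prod_{p>k}q_{i,j_p}^{b_p}\Big)\,[l-N_k]\;t^{{\bf b}+{\bf e}_k},\qquad N_k=b_k+\sum_{p<k}a_{i,j_p}b_p,\tag{3.1}$$
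where ${\bf e}_k$ is the $k$-th unit vector. We also have $F_l(fg)=F_l(f)\sigma(g)+q^lfF_0(g)$ and $\sigma F_0=qF_0\sigma$. The $q$-binomial theorem then yields
$$F_l^{[n]}(fg)=\sum_{a+b=n}q^{lb}\,F_l^{[a]}(f)\,F_0^{[b]}(\sigma^ag).\tag{3.2}$$

Write $\doteq$ for equality up to a unit of $\Lambda$. For $h\in{\bf Z}$, let ${h\brack n}=[h][h-1]\cdots[h-n+1]/[n]!$, an element of ${\bf Z}[q^{\pm1}]$. Let $T$ be the sum of the $i$-variables after position $k\ge0$. Direct computation, using (1.3) and $F_0=-\delta/(1-q)$, gives
$$F_l^{[n]}(x^s)\doteq{l-s\brack n}x^{s+n},\qquad F_0^{[n]}(T)\doteq T^{n+1},\qquad F_0^{[n]}(t_kT^s)\doteq{-a_{ij}-s\brack n}t_kT^{s+n},\tag{3.3}$$
where $j=j_k\ne i$ in the last formula.

The sums $T$ and the variables $t_k$ with $j_k\ne i$ generate $P_{\bf j}$ over $\Lambda$. By (3.2) and (3.3), the operators $F_l^{[n]}$ are defined over $\Lambda$. We now specialize them to ${\bf k}$. Formulas (3.2) and (3.3) remain valid.

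**Lemma 3.1.** *There are operators $F_l^{[n]}$ on ${\cal A}$, of degree $n\alpha_i$, that commute with all the maps $\psi_{\bf j}$.*

*Proof.* For $f\in{\cal A}$, we must show that the family $\big(F_l^{[n]}\psi_{\bf j}(f)\big)_{\bf j}$ comes from a single element of ${\cal A}$. By (3.2), it suffices to treat $F_l^{[n]}(1)$ and $F_0^{[n]}(x_j)$. The first formula in (3.3) handles $1$ and $x_i$.

Let $j\ne i$. If $n>-a_{ij}$, then $F_0^{[n]}(x_j)=0$ by (3.3). If $n\le-a_{ij}$, we use the identity
$$(q-1)(q^2-1)\cdots(q^n-1)\,F_0^{[n]}(x_j)=\delta^n(x_j).$$
The scalar on the left is nonzero in ${\bf k}$, because $q^s=1$ with $1\le s\le-a_{ij}$ would contradict the minimality in (0.3). ◁

Define operators $\partial_i^{[n]}$ on ${\cal T}$ by $({\rm id}\otimes\psi_{(i)})\Delta(f)=\sum_n\partial_i^{[n]}f\otimes t^n$. By (1.1),
$$\psi_{{\bf j}(i)}(f)=\sum_n\psi_{\bf j}(\partial_i^{[n]}f)\,t^n,\tag{3.4}$$
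where $t$ is the last variable. In particular, these operators descend to ${\cal A}$.

Fix $\lambda=(\lambda_1,\ldots,\lambda_r)\in{\bf Z}_+^r$. From now on, $F_i^{[n]}$ denotes the operator of Lemma 3.1 for the index $i$ and $l=\lambda_i$. The role of an integrable highest weight module will be played by the graded subspace
$$V=\{f\in{\cal A}:\ \deg_{t_1}\psi_{\bf j}(f)\le\lambda_{j_1}\ \text{ for every nonempty word }{\bf j}\}.$$
It contains $1$.

**Lemma 3.2.** *(a) The space $V$ is stable under all $\partial_i^{[n]}$ and $F_i^{[n]}$.*

*(b) If $f\in V$, then $F_i^{[n]}f=0$ for large $n$.*

*(c) Let $0\ne f\in V(\gamma)$. Let $e$ be maximal with $\partial_i^{[e]}f\ne0$, and put $h=\lambda_i-\gamma(i)+e$. Then $h\ge0$ and $F_i^{[h]}f\ne0$.*

*Proof.* (a) Stability under $\partial_i^{[n]}$ follows from (3.4). In (3.1), the exponent $b_1$ is raised only if $j_1=i$, and then with the factor $[\lambda_i-b_1]$. So the monomials with $b_1\le\lambda_{j_1}$ span a $\Lambda$-module stable under all $F_i^{[n]}$. This persists after specialization.

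(b) Let $R\subset{\cal A}$ be the subalgebra generated by the elements $\delta^s(x_j)$ with $j\ne i$ and $s\ge0$. By (1.3), only those with $s\le-a_{ij}$ are needed. The algebra $R$ is stable under $\sigma$ and $\delta$, and $\rho x=x\sigma(\rho)+\delta(\rho)$. Hence ${\cal A}=\sum_sx^sR$.

By (1.3), $\psi_{(i){\bf j}}(\rho)=1\otimes\psi_{\bf j}(\rho)$ for $\rho\in R$. Write $f=\sum_{s\le d}x^s\rho_s$ with $\rho_d\ne0$, and choose ${\bf j}$ with $\psi_{\bf j}(\rho_d)\ne0$. Then $\psi_{(i){\bf j}}(f)$ has degree $d$ in the first variable, so $d\le\lambda_i$.

By (3.3), all high divided powers of $F_0$ kill the generators of $R$, and all high divided powers of $F_{\lambda_i}$ kill $x^s$ for $s\le\lambda_i$. Now apply (3.2).

(c) Choose ${\bf j}$ with $g=\psi_{\bf j}(\partial_i^{[e]}f)\ne0$. The highest term of $\psi_{{\bf j}(i)}(f)$ in the last variable $t$ is $gt^e$. For each of its monomials, the last position in (3.1) has $N_k=\gamma(i)-e$. Hence the coefficient of $t^{e+n}$ in $\psi_{{\bf j}(i)}(F_i^{[n]}f)$ is a nonzero scalar times ${h\brack n}g$.

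Suppose that $h<0$. Up to units, the numbers ${h\brack n}$ are then the coefficients of the power series
$$\frac1{(1-z)(1-qz)\cdots(1-q^{-h-1}z)}.$$
Over any field this series is not a polynomial, which contradicts (b). So $h\ge0$, and taking $n=h$ gives $F_i^{[h]}f\ne0$. ◁

Let $\Pi\subset{\bf R}_{\ge0}^r$ be the convex hull of the degrees occurring in $V$. Consider the affine involutions
$$\tau_i(\gamma)=\gamma+(\lambda_i-\gamma(i))\,\alpha_i,$$
whose linear parts are the $s_i$.

**Lemma 3.3.** *The set $\Pi$ is stable under every $\tau_i$.*

*Proof.* In the notation of Lemma 3.2(c), the degrees $\gamma-e\alpha_i$ and $\gamma+h\alpha_i$ both occur in $V$. The point $\tau_i(\gamma)=\gamma+(h-e)\alpha_i$ lies between them. ◁

**Proof of Proposition 0.4.** Let ${\bf i}$ be reduced. Put $\mu_0=0$ and
$$n_k=\lambda_{i_k}-\mu_{k-1}(i_k),\qquad\mu_k=\tau_{i_k}(\mu_{k-1})=\mu_{k-1}+n_k\alpha_{i_k}.$$
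We show by induction on $k$ that $n_k\ge0$ and that some $f_k\in V(\mu_k)$ satisfies
$$\psi_{(i_1,\ldots,i_k)}(f_k)=t_1^{n_1}\cdots t_k^{n_k}.\tag{3.5}$$
Start with $f_0=1$. Suppose that $f_{k-1}$ has been constructed, and write $i=i_k$.

Since ${\bf i}$ is reduced, $\beta=s_{i_1}\cdots s_{i_{k-1}}(\alpha_i)$ is a positive root [9, Lemma 3.11]. For $n>0$, we have
$$\tau_{i_1}\cdots\tau_{i_{k-1}}(\mu_{k-1}-n\alpha_i)=-n\beta\notin\Pi.$$
By Lemma 3.3, the degree $\mu_{k-1}-n\alpha_i$ does not occur in $V$. Thus $\partial_i^{[n]}f_{k-1}=0$ for all $n>0$. Lemma 3.2(c) gives $n_k\ge0$, and (3.4) gives
$$\psi_{(i_1,\ldots,i_k)}(f_{k-1})=t_1^{n_1}\cdots t_{k-1}^{n_{k-1}}.$$
Call this monomial $M$.

Apply (3.1) over $\Lambda$, with $l=\lambda_i$, to the monomial $Mt_k^b$. At a position $p<k$ with $i_p=i$ we have $N_p=n_p+\mu_{p-1}(i)=\lambda_i$, so the corresponding term vanishes. The only remaining term is a unit times $[n_k-b]\,Mt_k^{b+1}$. Therefore $F_i^{[n_k]}(M)\doteq Mt_k^{n_k}$. After specialization, a nonzero scalar multiple $f_k$ of $F_i^{[n_k]}f_{k-1}$ satisfies (3.5).

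Finally, choose $\lambda$ with $\lambda_{i_1}=1$. Then $n_1=1$, and (3.5) for $k=m$ is the required monomial. Proposition 0.4 is proved. ◁

## Appendix. Two lemmas on skew fields

Every subalgebra $B$ of $P_{\bf i}$ is a domain of polynomial growth. It therefore satisfies the Ore condition, and the fractions $ab^{-1}$ with $a,b\in B$, $b\neq0$, form a skew subfield ${\cal F}(B)\subset{\cal F}(P_{\bf i})$ (see [2, Appendix]). The following fact is standard.

**Lemma A1.** *If ${\cal F}(B)={\cal F}(P_{\bf i})$, then ${\rm GKdim}\,B$ equals the length $m$ of ${\bf i}$.*

*Proof.* The lexicographically leading exponent extends to a homomorphism of ${\cal F}(P_{\bf i})^\times$ onto ${\bf Z}^m$. So $B$ contains $m$ elements whose leading exponents are linearly independent. The ordered monomials in these elements are linearly independent, whence ${\rm GKdim}\,B\ge m$. The opposite inequality is clear. ◁

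The next lemma belongs to the theory of $q$-skew polynomial rings of Goodearl and Letzter [5]. We give a direct proof of the form that we use.

**Lemma A2.** *Let $\sigma$ be a ${\bf k}$-automorphism of a division ${\bf k}$-algebra $D$. Let $y\in D$ satisfy $\sigma(y)=qy$, where $q\in{\bf k}^\times$ is not a root of unity. Put $\delta(a)=ay-y\sigma(a)$. Let $L\subset D$ be a skew subfield generated over ${\bf k}$ by eigenvectors $a$ of $\sigma$ such that $\delta(a)\in L$. If the powers of $y$ are right linearly dependent over $L$, then $y\in L$.*

*Proof.* We have $\sigma(L)=L$. The rule $\delta(ab)=a\delta(b)+\delta(a)\sigma(b)$ gives $\delta(L)\subset L$. Since $\sigma\delta=q\delta\sigma$, we have for $a\in L$
$$ay^d=y^d\sigma^d(a)+[d]_q\,y^{d-1}\delta\sigma^{d-1}(a)+\text{(lower powers of $y$)}.$$

Take a relation $y^d+y^{d-1}c+\cdots=0$ of minimal degree with right coefficients in $L$. It is unique, so applying $\sigma$ gives $\sigma(c)=qc$. Multiply the relation by $a$ on the left, and subtract its right multiple by $\sigma^d(a)$. By minimality, the coefficient of $y^{d-1}$ in the result vanishes. With $b=\sigma^{d-1}(a)$, this says that
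$$[d]_q\,\delta(b)+bc-c\sigma(b)=0\qquad(b\in L).$$
Thus $z=[d]_q\,y+c$ satisfies $bz=z\sigma(b)$ for all $b\in L$. Also $\sigma(z)=qz$.

Suppose that $z\ne0$. Its powers lie in the ring $\sum_sy^sL$, which has finite right dimension over $L$. So there is a minimal relation $z^e+\cdots+c_0=0$ over $L$, with $e\ge1$ and $c_0\ne0$. Applying $\sigma$ to it gives $\sigma(c_0)=q^ec_0$. Conjugating it by $z$ gives $\sigma(c_0)=c_0$. Hence $q^e=1$, a contradiction. So $z=0$ and $y=-c/[d]_q\in L$. ◁
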